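\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\I}{\mathbf 1}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathbf c}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Enriched limits in the whole stable range]{Enriched functional limit theorems for dynamical systems in the whole stable range}
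\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freitas, Freitas and Todd proved that heavy tailed ergodic sums converge to a stable L\'evy process whose jumps are decorated by the clusters that produce them. Their theorem assumes that a tail process exists and, for $1\le\alpha<2$, it also assumes a small jumps condition and moment bounds on the clusters. We remove all these hypotheses, for every $\alpha\in(0,2)$, for observables with finitely many singularities. The systems covered include uniformly expanding maps, Collet--Eckmann quadratic maps, Sinai billiards and volume preserving Anosov diffeomorphisms. For the last of these the singular points are completely arbitrary. We also show that the $p$-variations of the sums are tight exactly when $p>\alpha$. For Liverani--Saussol--Vaienti maps we find the enriched limit for all parameters, including the critical line on which the singularities and the neutral fixed point both produce jumps.
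\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sums of independent, identically distributed vectors with regularly varying tails of index $\alpha\in(0,2)$ converge, once centred and rescaled, to an $\alpha$-stable L\'evy process. In dynamics such tails come from observables with a power singularity. Gou\"ezel \cite{G08} obtained stable laws of this kind for the doubling map, and Tyran-Kami\'nska \cite{T10} obtained invariance principles for expanding maps when large values occur in isolation. If the singular points are periodic, or share an orbit, large values come in clusters. Each cluster shrinks to one jump of the limit, and convergence can fail in all of Skorohod's topologies. Building on work of Basrak, Planini\'c and Soulier \cite{BPS18}, Freitas, Freitas and Todd introduced a space $F'$ in which a jump carries the path traced by its cluster, and proved an invariance principle there \cite[Theorem~2.5]{FFT}.

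That theorem is conditional. It assumes that a tail process exists. For $1\le\alpha<2$ it also assumes, as \cite{BPS18} does, moment bounds on the clusters and the \emph{small jumps condition}: for all $\delta>0$,
\begin{equation}\label{eq:small}
\lim_{\eps\to0}\limsup_{n\to\infty}\p\Big(\max_{k\le n}\Big|\sum_{j<k}\big(X_j\I_{|X_j|\le\eps a_n}-\E X_j\I_{|X_j|\le\eps a_n}\big)\Big|>\delta a_n\Big)=0.
\end{equation}
The applications worked out in \cite{FFT} have $\alpha<1$, with a remark that the methods of \cite{T10} give \eqref{eq:small} for some uniformly expanding maps.

Later work has gone in several directions. Couto \cite{C23} studied correlated maximal sets. The inducing criterion of \cite{FFMT} gives convergence in $F'$ for unbounded observables of uniformly expanding maps and for bounded observables of slowly mixing systems. The version of \eqref{eq:small} without the maximum was proved by Chen, Nicol and T\"or\"ok \cite{CNT} for Gibbs--Markov maps, and by Nicol, Singh and T\"or\"ok \cite{NST} at generic points of exponential Young towers. This yields stable laws. The latter authors point out that they cannot verify the maximal version, which is needed for a functional limit. They also obtain stable laws for intermittent maps with parameter $\gamma$ when $\alpha\ne1$ and $\alpha\gamma\ne1$. Auer and Liu \cite{AL} prove stable laws for systems that are exponentially mixing of all orders, at slowly recurrent points, where there is no clustering.

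Here we prove the functional theorem for all $\alpha\in(0,2)$, with clustering, and with none of the three hypotheses.

\subsection{The results}
Theorem~\ref{thm:main} covers the exponentially mixing families considered in \cite{FFT}, as well as nonlinear Anosov diffeomorphisms, partially hyperbolic systems and Sinai billiards. Convergence holds in a metric which dominates that of $F'$, and comes with bounds on the $p$-variation in the optimal range $p>\alpha$. Theorem~\ref{thm:LSV} treats intermittent maps. There the conclusion of \cite{FFT} can fail, and we identify what replaces it.

As an example, let $L$ be a hyperbolic matrix in $SL(2,\Z)$ acting on the torus. Let $\Psi$ be a smooth $\R^2$-valued function away from $0$ which equals $\psi(v)=v|v|^{-7/3}$ near $0$, so that $\alpha=3/2$. The centred sums of $\Psi$, divided by $n^{2/3}$, converge in $F'$. Each jump of the limit is decorated by the polygon with sides $\psi(L^jv)$, $j\in\Z$, where the vectors $v$ arrive with Lebesgue intensity in a fundamental domain of $L$. These polygons start along the stable direction and end along the unstable one.

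Two limitations remain. For an exponentially mixing diffeomorphism with no uniformly expanding direction, we need mixing of all orders and we obtain almost every point, not every point. Already the Poisson law at all non-periodic points is a problem in that generality; see \cite[Section~5]{DFL}. For infinite maximal sets, the conditions of Theorem~\ref{thm:general} have to be checked case by case.

\subsection{Short returns, small jumps and inducing}
The dynamical results rest on Theorem~\ref{thm:general}, which concerns rapidly mixing stationary sequences. It shows that a classical anticlustering condition, going back to Smith \cite{S92} and involving only pairs of exceedances of one threshold, implies both \eqref{eq:small} and the moment bounds. We cut the observable into dyadic layers. In each layer the condition gives a variance bound with no logarithmic loss, and a dyadic decomposition of time turns this into a bound on the $p$-variation. The layers can then be summed because $\alpha<2$. Example~\ref{ex:sharp} shows that the weaker kind of anticlustering condition used in \cite{BPS18,FFT} would not suffice. For non-functional stable limits under a related condition on truncated moments, see \cite[Chapter~9]{MW}. Intermittent maps are handled by applying the general theorem to the observable and the return time jointly.

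\subsection{Organisation}
Section~\ref{sec:results} describes the systems, the spaces and the limit, and states the dynamical theorems. Section~\ref{sec:general} proves the general theorem, and Section~\ref{sec:proofs} deduces the dynamical ones. The estimates needed for the individual systems are in Appendix~\ref{app}. Throughout, $C$ and $\vartheta\in(0,1)$ denote constants which may change from line to line.

\section{Enriched functional limit theorems for chaotic dynamics}\label{sec:results}

\subsection{Dynamically defined stochastic processes}
Let $\X$ be a compact Riemannian manifold of dimension $D$, possibly with boundary, and let $T\colon\X\to\X$ preserve a probability measure $\mu=h\Leb$. For $\Psi\colon\X\to\R^d$ put $X_j=\Psi\circ T^j$. We write $\|\phi\|_{\Lip}=\sup|\phi|+\Lip(\phi)$ and use exponential coordinates near any given point.

\begin{definition}
A function $\Psi$ is \emph{tame} if there is $K$ such that, for each $\eps\in(0,1/2)$, some function $\Psi_\eps$ satisfies $\Lip(\Psi_\eps)\le\eps^{-K}$ and $\mu(|\Psi-\Psi_\eps|>\eps)\le\eps$.

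A finite set $\M\subset\X$ is \emph{regular} if, for each $\zeta\in\M$:
\begin{enumerate}
\item[(i)] $h(\zeta+r\,\cdot)$ converges in $L^1_{\rm loc}$ to a constant $h_\zeta$ as $r\to0$;
\item[(ii)] every $T^k$ is $C^1$ near $\zeta$, and $dT^k_\zeta$ is invertible whenever $T^k\zeta\in\M$.
\end{enumerate}
When $D=1$, the two sides of a point are treated as different points.

The observable $\Psi$ is \emph{$\alpha$-heavy} with maximal set $\M$ if it is tame, is bounded outside every neighbourhood of $\M$, and satisfies
\begin{equation}\label{eq:spike}
\Psi(\zeta+v)=g(|v|)\big(\omega_\zeta(v/|v|)+o(1)\big)\qquad\text{as }v\to0,\quad\zeta\in\M.
\end{equation}
Here $g>0$ is regularly varying at $0$ with index $-D/\alpha$, each $\omega_\zeta$ is continuous, and $h_\zeta\omega_\zeta\not\equiv0$ for some $\zeta$.
\end{definition}

Tameness is a mild requirement. It holds if $\Psi$ is H\"older at distance $r$ from $\M$ with a constant polynomial in $1/r$. For the systems below it also allows the monotone functions of distance, and the cut-offs, that appear in \cite{FFT}.

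\subsection{Applications to specific systems}\label{sec:systems}
Recall that $T$ is \emph{exponentially mixing of all orders} if, for each $\ell\geq 2$, there are $C$ and $\vartheta$ such that
\begin{equation}\label{eq:mem}
\Big|\int\prod_{i=1}^\ell\phi_i\circ T^{k_i}d\mu-\prod_{i=1}^\ell\int\phi_i\,d\mu\Big|\le C\vartheta^{\min_i(k_{i+1}-k_i)}\prod_{i=1}^\ell\|\phi_i\|_{\Lip}
\end{equation}
whenever $0\le k_1\le\dots\le k_\ell$. We consider the following systems and maximal sets.

\smallskip\noindent\textbf{(A) Uniformly expanding maps.}
The transfer operator $P$ satisfies $\|P^k\phi-h\int\phi\|_{\mathcal B}\le C\vartheta^k\|\phi\|_{\mathcal B}$ on a Banach algebra $\mathcal B$. We require continuous inclusions $\Lip\subset\mathcal B\subset L^\infty$, and that indicators of balls be uniformly bounded in $\mathcal B$. This includes the mixing maps of Rychlik \cite{R83} and Saussol \cite{S00}. The set $\M$ is any regular set. For interval maps with finitely many $C^2$ branches, every finite set is regular.

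\smallskip\noindent\textbf{(B) Collet--Eckmann quadratic maps.}
Here $T(x)=1-ax^2$ is topologically mixing on $\X=[1-a,1]$, and $|(T^k)'(1)|$ grows exponentially. This includes the Benedicks--Carleson maps. The set $\M$ is any finite set of points $\zeta$ with
\begin{equation}\label{eq:slow}
\inf_{k\ge1}e^{\eta k}|T^k0-\zeta|>0\quad\text{for all }\eta>0.
\end{equation}
This excludes only a set of Hausdorff dimension zero. We show that such an $\M$ is regular, with $h_\zeta>0$.

\smallskip\noindent\textbf{(C) Anosov and partially hyperbolic diffeomorphisms.}
Here $T$ is a $C^2$ diffeomorphism satisfying \eqref{eq:mem}, and $h$ is continuous and positive. There is a dominated splitting $E^{cs}\oplus E^u$ with $E^u\ne0$ uniformly expanding. Examples are volume preserving Anosov diffeomorphisms, ergodic toral automorphisms and time-one maps of contact Anosov flows; see \cite[Appendix~A]{DFL}. The set $\M$ is \emph{any} finite set.

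\smallskip\noindent\textbf{(D) Sinai billiards.}
Here $T$ is the collision map of a dispersing billiard with finite horizon. The set $\M$ is any finite set of points whose forward orbits have no tangential collision.

\smallskip\noindent\textbf{(E) General exponentially mixing diffeomorphisms.}
Here $T$ is as in (C), but with no splitting, and $\M=\{\zeta\}$ is \emph{slowly recurrent}. This means that for all $A,K>0$ and all small $r$,
\[
\mu\big(B_r(\zeta)\cap T^{-k}B_r(\zeta)\big)\le|\log r|^{-A}\mu(B_r(\zeta))\qquad\text{for }1\le k\le K|\log r|.
\]
Almost every point is slowly recurrent \cite[Lemma~4.14]{DFL}.

\subsection{The functional spaces}
An element of $F'$ is a triple $\underline x=(x,S,\{e^s\}_{s\in S})$. Here $x\colon[0,1]\to\R^d$ is c\`adl\`ag, $S$ is a countable set containing its discontinuities, and the excursion $e^s$ is a c\`adl\`ag path from $x(s^-)$ to $x(s)$. For each $\eps>0$, only finitely many excursions have diameter above $\eps$. A c\`adl\`ag function is embedded in $F'$ by using excursions that consist of one step.

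Insert an interval at each $s\in S$, with summable lengths, on which we run through $e^s$ while the clock stays at $s$. After rescaling we obtain the \emph{unfolded path} $\hat x\colon[0,1]\to[0,1]\times\R^d$, whose first coordinate is the clock. Put
\[
\rho(\underline x,\underline y)=\inf_\lambda\|\hat x\circ\lambda-\hat y\|_\infty,
\]
where $\lambda$ ranges over the increasing homeomorphisms of $[0,1]$. This is a separable pseudometric, of the kind used in \cite{CKM}. Inserting constant excursions does not affect it.

The metric of \cite{FFT} is $d_{F'}=d_E+d_{\tilde D}$. The term $d_{\tilde D}$ is the same infimum with the clock omitted, so $d_{\tilde D}\le\rho$. For $d_E$, take the graph of one coordinate of $x$ and attach at each $s\in S$ the vertical segment spanned by $e^s$. Then $d_E$ is the largest Hausdorff distance between corresponding graphs. A point of one graph lies between two values taken by the unfolded path at the same clock time, and the other graph is connected over every time interval. Hence $d_E\le2\rho$ and $d_{F'}\le3\rho$.

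For a path or a finite sequence $x$ we write $\var_p(x)=\sup\big(\sum_i|x(t_{i+1})-x(t_i)|^p\big)^{1/p}$, the supremum being over finite increasing sequences $(t_i)$.

\subsection{Clusters and the limit process}\label{sec:limit}
Let $(X_j)$ be a stationary sequence in $\R^d$, extended to $j\in\Z$, and let $H(u)=\p(|X_0|>u)$.

\begin{condition}[T]
The function $H$ is regularly varying with index $-\alpha$, where $0<\alpha<2$. For each $m$, the law of $u^{-1}(X_0,\dots,X_m)$ given $|X_0|>u$ converges weakly as $u\to\infty$.
\end{condition}

Choose $a_n$ with $nH(a_n)\to1$ and write $\xi_j=X_j/a_n$. By \cite[Theorem~2.1]{BS09}, Condition T is equivalent to joint regular variation and to the existence of the two-sided tail process. It therefore determines a \emph{tail measure} $\nu$ on $(\R^d)^\Z\setminus\{0\}$; see \cite[Chapter~5]{KS}. This measure is invariant under the shift $\sigma$, satisfies $\nu(uA)=u^{-\alpha}\nu(A)$, and
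\begin{equation}\label{eq:tail}
n\,\E f(\xi_{-m},\dots,\xi_m)\longrightarrow\int f\,d\nu
\end{equation}
for every bounded, $\nu$-a.e.\ continuous $f$ vanishing near the origin. Multiplying $a_n$ by a constant merely rescales $\nu$.

Suppose that $x_j\to0$ as $|j|\to\infty$ for $\nu$-a.e.\ $x$. The \emph{cluster measure} $\nu^*$ is the restriction of $\nu$ to those $x$ for which $|x_j|$ first attains its maximum at $j=0$. Shift invariance gives
\begin{equation}\label{eq:unfold}
\int f\,d\nu=\int\sum_{k\in\Z}f\circ\sigma^k\,d\nu^*.
\end{equation}
Let $\theta=\nu^*(|x_0|>1)>0$. By homogeneity, $\nu^*$ is the image of $\theta\Leb\times\p_Q$ under $(U,Q)\mapsto U^{-1/\alpha}Q$, where $U>0$ and $Q$ is a random sequence with $\max_j|Q_j|=1$. Up to a shift, $Q$ is the sequence called $\mathcal Q$ in \cite{FFT}.

Let $\sum_i\delta_{(T_i,x^i)}$ be a Poisson process with intensity $\Leb|_{[0,1]}\times\nu^*$. For $0<\eps\le1$ put
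\[
V^\eps(t)=\sum_{T_i\le t}\sum_{j\in\Z}x^i_j\I_{|x^i_j|>\eps}-tc^\eps,
\]
where $c^\eps=0$ if $\alpha<1$ and $c^\eps=\int x_0\I_{\eps<|x_0|\le1}\,d\nu$ if $\alpha\ge1$. Let $V=\lim_{\eps\to0}V^\eps$. This is an $\alpha$-stable L\'evy process, possibly degenerate. The limit $\underline V\in F'$ is $V$ decorated by
\[
e^{T_i}(s)=V(T_i^-)+\sum_{j\le\tan\pi(s-1/2)}x^i_j,\qquad s\in[0,1].
\]
We keep the excursion at $T_i$ even when $\sum_jx^i_j=0$. We define $\underline V^\eps$ in the same way, using only the entries of norm above $\eps$.

\subsection{Functional limit theorems for heavy tailed sums}
As in \cite{FFT}, let
\[
S_n(t)=\sum_{j<\lfloor nt\rfloor}\xi_j-tc_n,\qquad t\in[0,1],
\]
where sums start at $j=0$, and $c_n=0$ if $\alpha<1$, while $c_n=n\E(\xi_0\I_{|\xi_0|\le1})$ if $\alpha\ge1$.

\begin{theorem}\label{thm:main}
Let $T$ and $\M$ be as in one of \textup{(A)--(E)}. Let $0<\alpha<2$ and let $\Psi$ be $\alpha$-heavy with maximal set $\M$. Then the following hold.
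\begin{enumerate}
\item Condition \textup{T} holds, $\underline V$ is well defined, and $\E\big(\sum_j|Q_j|^s\big)^2<\infty$ for all $s>\alpha/2$.
\item If $\alpha\ge1$, the small jumps condition \eqref{eq:small} holds.
\item $S_n$ converges in distribution to $\underline V$ with respect to $\rho$, and hence in $F'$.
\item The sequence $\var_p(S_n)$ is tight if and only if $p>\alpha$.
\end{enumerate}
\end{theorem}

The moment hypotheses of \cite[Theorem~2.5]{FFT} follow from (1), by taking $s=1$ when $\alpha>1$ and $s=3/4$ when $\alpha=1$. Statements (3) and (4) are the kind of input used for homogenisation in \cite{CKM}.

\begin{remark}
Some restriction on $\zeta$ is unavoidable in (B). Suppose that the critical orbit is dense. We have $\mu(B_r(T^k0))\ge r^{1/2}/C_k$, while $\mu(B_r(\zeta))=O(r)$ for almost every $\zeta$. By Baire's theorem, $\log\mu(B_r(\zeta))/\log r$ has no limit for a residual set of $\zeta$. At such points the tail of $|x-\zeta|^{-1/\alpha}$ is not regularly varying.
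\end{remark}

Now let $0<\gamma<1$ and let $T$ be the Liverani--Saussol--Vaienti map \cite{LSV}, given by $T(x)=x(1+2^\gamma x^\gamma)$ on $[0,1/2)$ and $T(x)=2x-1$ on $[1/2,1]$. Its invariant density $h$ is continuous and positive on $(0,1]$. For $\gamma>1/2$ and $\cc\in\R^d$, let $\underline W$ be the following decorated, centred, $1/\gamma$-stable L\'evy process. Its jumps have the form $y\cc$ with $y>0$, those with $y>u$ occur at rate $\frac14h(\frac12)(\gamma u)^{-1/\gamma}$, and each excursion moves continuously along a straight segment.

\begin{theorem}\label{thm:LSV}
Let $0<\alpha<2$ and let $\M\subset(0,1]$ be any finite set. Let $\Psi$ be $\alpha$-heavy with $g(r)=r^{-1/\alpha}$, and $\eta$-H\"older near $0$. When $\alpha>1$, put $\cc=\Psi(0)-\int\Psi\,d\mu$ and $W_n(t)=n^{-\gamma}\sum_{j<\lfloor nt\rfloor}(X_j-\E X_j)$.
\begin{enumerate}
\item[(a)] Suppose that $\alpha\gamma<1$, or that $\cc=0$ and $\eta>\gamma-1/\alpha$. Then conclusions \textup{(1), (3)} and \textup{(4)} of Theorem~\ref{thm:main} hold.
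\item[(b)] If $\alpha\gamma>1$ and $\cc\ne0$, then $W_n\to\underline W$.
\item[(c)] If $\alpha\gamma=1$ and $\cc\ne0$, then $W_n$ converges to a decorated $\alpha$-stable L\'evy process with both kinds of excursion, constructed in Section~\ref{sec:inducing}. If no forward orbit from $\M$ meets $1/2$, this limit is the independent sum of $\underline W$ and the centred version of $\underline V$ for $a_n=n^\gamma$.
\end{enumerate}
In \textup{(b)} and \textup{(c)} the convergence is in distribution with respect to $\rho$, and $\var_p(W_n)$ is tight for all $p>1/\gamma$.
\end{theorem}

If $\Psi$ is Lipschitz near $0$, the three cases are exhaustive. The conclusion of \cite[Theorem~2.5]{FFT} then holds exactly when $\alpha\gamma<1$ or $\cc=0$.

\section{Enriched limits for general stationary sequences}\label{sec:general}

\subsection{Dependence structure}
In this section $(X_j)$ is any stationary sequence in $\R^d$. We use a mixing condition and a condition on short returns.

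\begin{condition}[M]
For all $\ell\ge2$ and $q\ge1$ there is $C$ such that
\[
\Big|\Cov\Big(\prod_{i\le s}f_i(X_{k_i}),\prod_{i>s}f_i(X_{k_i})\Big)\Big|\le C(1+k_{s+1}-k_s)^{-q}\prod_{i=1}^\ell\|f_i\|_{\Lip}
\]
for all $k_1\le\dots\le k_\ell$, all $1\le s<\ell$ and all bounded Lipschitz $f_i\colon\R^d\to\R$.
\end{condition}

\begin{condition}[S]
For some $\delta\in(0,\alpha)$,
\[
\lim_{m\to\infty}\limsup_{u\to\infty}\sum_{m<k\le u^\delta}\p\big(|X_k|>u\ \big|\ |X_0|>u\big)=0.
\]
\end{condition}

\begin{theorem}\label{thm:general}
Under Conditions \textup{T, M} and \textup{S}, conclusions \textup{(1)--(4)} of Theorem~\ref{thm:main} hold.
\end{theorem}

Note that Condition S implies, for all large $u$,
\begin{equation}\label{eq:pairs}
\sum_{0\le k\le u^\delta}\p(|X_0|>u,\,|X_k|>u)\le CH(u).
\end{equation}

\subsection{Properties of the limit process}

\begin{lemma}\label{lem:limit}
Under Conditions \textup{T} and \textup{S}, conclusion \textup{(1)} holds, and $\rho(\underline V^\eps,\underline V)\to0$ in probability as $\eps\to0$.
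\end{lemma}

\begin{proof}
By \eqref{eq:tail}, \eqref{eq:pairs} and shift invariance, $\Gamma=\sum_{k\in\Z}\nu(|x_0|>1,|x_k|>1)$ is finite. Let $K_u(x)=\#\{j:|x_j|>u\}$. By homogeneity,
\[
\int\I_{|x_0|>u}K_u\,d\nu=\Gamma u^{-\alpha}.
\]
Together with shift invariance, this shows that every $K_u$ is finite $\nu$-a.e. Thus $x_j\to0$, and $\nu^*$ is defined. By \eqref{eq:unfold}, the integral above equals $\int K_u^2\,d\nu^*$.

Put $Z_{s,\eps}(x)=\sum_j|x_j|^s\I_{|x_j|\le\eps}$. Sorting the entries by size gives, for $s>\alpha/2$,
\begin{equation}\label{eq:Z}
\|Z_{s,\eps}\|_{L^2(\nu^*)}\le\sum_{i\ge0}(2^{-i}\eps)^s\|K_{2^{-i-1}\eps}\|_{L^2(\nu^*)}\le C\eps^{s-\alpha/2}.
\end{equation}
On $\{U\ge1\}$ we have $Z_{s,1}=U^{-s/\alpha}\sum_j|Q_j|^s$, so the moment bound follows. In particular, clusters are absolutely summable.

If $\alpha<1$, then $\E\sum_iZ_{1,\eps}(x^i)=\int|x_0|\I_{|x_0|\le\eps}\,d\nu=O(\eps^{1-\alpha})$, which proves the remaining claims.

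Suppose that $\alpha\ge1$ and $\eps'<\eps$. By \eqref{eq:unfold}, $V^{\eps'}-V^\eps$ is the compensated Poisson integral of $\sum_jx_j\I_{\eps'<|x_j|\le\eps}$. Doob's inequality and \eqref{eq:Z} give $\E\sup_t|V^{\eps'}-V^\eps|^2\le C\eps^{2-\alpha}$. So $V^\eps$ converges uniformly in probability to a c\`adl\`ag process $V$, whose jumps are the sums $\sum_jx_j^i$ at the times $T_i$. Also $\E\sum_iZ_{1,\eps}(x^i)^2\le C\eps^{2-\alpha}$. Unfolding both processes with the same inserted intervals, we get
\[
\rho(\underline V^\eps,\underline V)\le\sup_t|V^\eps(t)-V(t)|+\sup_iZ_{1,\eps}(x^i)\longrightarrow0
\]
in probability.
\end{proof}

\subsection{The small jumps}
For a stationary integrable sequence $Z$, write $\Sigma_n[Z]$ for the sequence of centred sums $\sum_{j<k}(Z_j-\E Z_j)$, $0\le k\le n$. The next lemma adapts the Rademacher--Menshov decomposition; for its use with variation norms see, for example, \cite{LL}.

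\begin{lemma}\label{lem:var}
Let $1\le p<2$, $0<\pi\le1$ and $A>0$. Suppose that $\E|Z_0|\le A\pi$ and that, for all $m$, both $\sum_{j<m}Z_j$ and $\sum_{j<m}|Z_j|$ have variance at most $A^2\pi m$. Then
\[
\E\var_p(\Sigma_n[Z])\le C_pA(1+n\pi)^{1/p}.
\]
\end{lemma}

\begin{proof}
Let $\bar Z_j=Z_j-\E Z_j$ and let $M=\lceil1/\pi\rceil$. Let $\mathcal D'$ consist of the intervals $[lM,(l+1)M)$ that meet $[0,n)$. Let $\mathcal D_i$ consist of the intervals $[l2^iM,(l+1)2^iM)$ contained in $[0,n)$. Every subinterval of $[0,n)$ is a disjoint union of at most two members of each $\mathcal D_i$ and at most two further pieces, each lying in a member of $\mathcal D'$. Minkowski's inequality therefore gives
\[
\var_p(\Sigma_n[Z])\le2\Big(\sum_{I\in\mathcal D'}\Big(\sum_{j\in I}|\bar Z_j|\Big)^p\Big)^{1/p}+2\sum_{i\ge0}\Big(\sum_{I\in\mathcal D_i}\Big|\sum_{j\in I}\bar Z_j\Big|^p\Big)^{1/p}.
\]
For $I\in\mathcal D'$ the inner sum has $L^2$ norm at most $CA$, and $\#\mathcal D'\le1+n\pi$. For $I\in\mathcal D_i$ the inner sum has $L^2$ norm at most $CA2^{i/2}$, and $\#\mathcal D_i\le2^{-i}n\pi$. Now use Jensen's inequality and the convergence of $\sum_i2^{i(1/2-1/p)}$.
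\end{proof}

Let $\chi_u(x)=\min\{1,(u+1-|x|)_+\}$. The next result needs only upper bounds on the tails, which will be useful for inducing.

\begin{proposition}\label{prop:small}
Let $1\le\alpha<\alpha'<p<2$ and assume Condition \textup{M} for $\ell=2$. Suppose that \eqref{eq:pairs} holds for some $\delta\in(0,\alpha)$, with $H$ replaced by a function $\bar H$ that is regularly varying with index $-\alpha$. Let $n\bar H(a_n)\to1$. Then there is $C$ such that, for all $0<\eps\le1$,
\[
\limsup_{n\to\infty}a_n^{-1}\E\var_p\big(\Sigma_n[X\chi_{\eps a_n}(X)]\big)\le C\eps^{1-\alpha'/p}.
\]
If $\bar H(u)=u^{-\alpha}$ with $\alpha>1$, then $\E\var_p(\Sigma_n[X])=O(n^{1/\alpha})$.
\end{proposition}

\begin{proof}
Fix a large $u_*$. Put $u_i=2^{-i}\eps a_n$ and choose $L$ with $u_*\le u_L<2u_*$. Then $x\chi_{u_0}(x)=\sum_{i=0}^Lf_i(x)$, where
\[
f_i(x)=x\big(\chi_{u_i}(x)-\chi_{u_{i+1}}(x)\big)\quad(i<L),\qquad f_L(x)=x\chi_{u_L}(x).
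\]
Let $i<L$ and $u=u_{i+1}$. Let $f$ be $|f_i|/u_i$ or a coordinate of $f_i/u_i$. Then $\|f\|_{\Lip}\le C$ and $f$ vanishes on $\{|x|\le u\}$. The term $k=0$ of \eqref{eq:pairs} gives $H(u)\le C\bar H(u)$. Using \eqref{eq:pairs} for $k\le u^\delta$, and Condition M with $q$ large for $k>u^\delta$, we obtain
\[
\sum_{k\ge0}|\Cov(f(X_0),f(X_k))|\le C\bar H(u)+Cu^\delta\bar H(u)^2+Cu^{-\delta(q-1)}\le C\bar H(u).
\]
So Lemma~\ref{lem:var} applies to $f_i(X)$ with $A=Cu_i$ and $\pi=\bar H(u_{i+1})$. By Condition M, it applies to $f_L(X)$ with $A=C$ and $\pi=1$. Potter's bounds give $n\bar H(u_{i+1})\le C(2^i/\eps)^{\alpha'}$ for large $n$. The expectation in the statement, divided by $a_n$, is thus at most
\[
C\sum_{i\ge0}(2^{-i}\eps)^{1-\alpha'/p}+Cn^{1/p}/a_n.
\]
The last term tends to zero because $p>\alpha$.

For the final assertion take $\eps=1$. The remaining part has expected $1$-variation at most $2n\E(|X_0|\I_{|X_0|>a_n})=O(a_n)$.
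\end{proof}

\subsection{Convergence of the cluster point processes}
Fix $\eps\in(0,1]$. Let $\mathcal W=\bigsqcup_{k\ge1}(\R^d)^k$ be the space of nonempty finite words. For a sequence $x$, let $w(x)$ be the word formed by its entries of norm above $\eps$, in their original order. Functions on $\mathcal W$ are given the value $0$ at the empty word.

Fix $0<\beta<\delta/\alpha$ and put $r_n=\lfloor n^\beta\rfloor$, $t_n=\lfloor n^{\beta/2}\rfloor$ and $k_n=\lfloor n/(r_n+t_n)\rfloor$. For $0\le b<k_n$ let
\[
I_b=b(r_n+t_n)+[0,r_n),\qquad\tau_b=(b+\tfrac12)/k_n,\qquad w_b=w\big((\xi_j)_{j\in I_b}\big).
\]

\begin{proposition}\label{prop:PP}
Assume Conditions \textup{T, M} and \textup{S}. Discarding empty words, $\sum_b\delta_{(\tau_b,w_b)}$ converges in distribution to $\sum_i\delta_{(T_i,w(x^i))}$, as a finite point process on $[0,1]\times\mathcal W$.
\end{proposition}

\begin{proof}
We claim that, for bounded continuous $G_1,\dots,G_\ell$ on $\mathcal W$,
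\begin{equation}\label{eq:claim}
k_n^\ell\,\E\prod_{i=1}^\ell G_i(w_{b_i})\longrightarrow\prod_{i=1}^\ell\int G_i(w(x))\,d\nu^*
\end{equation}
uniformly over distinct $b_1,\dots,b_\ell$. Given this, the factorial moment measures converge weakly to the powers of the finite measure $\Leb\times w_*\nu^*$. For continuous $G\colon[0,1]\times\mathcal W\to[0,1]$, the Bonferroni inequalities then give
\[
\E\prod_b\big(1-G(\tau_b,w_b)\big)\longrightarrow\exp\Big(-\int G\,d(\Leb\times w_*\nu^*)\Big).
\]
This is convergence of Laplace functionals, so it remains to prove \eqref{eq:claim}.

\textbf{Step 1.} We use a telescoping device familiar from the theory of cluster functionals; see \cite{Se03}. Let $G$ be one of the $G_i$, normalised so that $|G|\le1$. Put
\[
f_m(x_0,\dots,x_m)=G(w(x_0,\dots,x_m))-G(w(x_1,\dots,x_m)).
\]
This function vanishes unless $|x_0|>\eps$. It is continuous outside the $\nu$-null set where some $|x_j|=\eps$. By dominated convergence and \eqref{eq:unfold}, as $m\to\infty$,
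\begin{equation}\label{eq:fm}
\int f_m\,d\nu\to\int\sum_{k\in\Z}\big[G(w(x_k,x_{k+1},\dots))-G(w(x_{k+1},\dots))\big]d\nu^*=\int G(w(x))\,d\nu^*.
\end{equation}
Fix a Lipschitz function $\chi$ with $\I_{|x|>\eps}\le\chi(x)\le\I_{|x|>\eps/2}$. Write $A_b(f)=\sum_{k\in I_b}f(\xi_k,\dots,\xi_{k+m})$, where $\chi$ is regarded as a function of $x_0$. Let
\[
\Pi_b=\sum_{k,k'\in I_b,\ k'>k+m}\chi(\xi_k)\chi(\xi_{k'}),\qquad E_b=\sum_{k\in I_b,\ k+m\notin I_b}\chi(\xi_k).
\]
Write $G(w_b)$ as a telescoping sum over $k\in I_b$, deleting one entry at a time from the left. The $k$-th term and $f_m(\xi_k,\dots,\xi_{k+m})$ both vanish if $|\xi_k|\le\eps$. They also agree if $k+m\in I_b$ and the block has no entry of norm above $\eps$ after $k+m$. Hence
\[
|G(w_b)-A_b(f_m)|\le4(\Pi_b+E_b).
\]
We have $k_n\E E_b\to0$. Since $r_n\le(\eps a_n/2)^\delta$ for large $n$, Condition S gives $\lim_m\limsup_nk_n\E\Pi_b=0$.

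\textbf{Step 2.} Take a finite Lipschitz partition of unity on $\R^d$ which is fine on a large ball. Let $(\phi_{\mathbf i})$ be its $(m+1)$-fold tensor power. Put $f^\pm=\chi(x_0)\sum_{\mathbf i}c^\pm_{\mathbf i}\phi_{\mathbf i}$, where $c^+_{\mathbf i}$ and $c^-_{\mathbf i}$ are the supremum and infimum of $f_m$ on the support of $\phi_{\mathbf i}$. Then $f^-\le f_m\le f^+$ and $|f^\pm|\le2\chi(x_0)$. By dominated convergence, $\int(f^+-f^-)\,d\nu$ can be made arbitrarily small. Now
\[
|G(w_b)-A_b(f^-)|\le\Delta_b:=4(\Pi_b+E_b)+A_b(f^+-f^-),
\]
and both $|G(w_b)|$ and $|A_b(f^-)|$ are at most $2A_b(\chi)$. Doing this for each $G_i$ yields
\begin{equation}\label{eq:prod}
\Big|\prod_iG_i(w_{b_i})-\prod_iA_{b_i}(f_i^-)\Big|\le2^\ell\sum_i\Delta_{b_i}\prod_{j\ne i}A_{b_j}(\chi).
\end{equation}

\textbf{Step 3.} Each of $A_b(f^-)$, $A_b(\chi)$ and $\Delta_b$ is a sum of $O(r_n^2)$ products of boundedly many functions of single variables $X_k$. These functions have bounded Lipschitz norms. Indices belonging to different blocks are at least $t_n-m$ apart. By Condition M, the expectations of $\prod_iA_{b_i}(f_i^-)$ and of the products on the right of \eqref{eq:prod} factorise, with an error $O(r_n^{2\ell}t_n^{-q})$. For large $q$ this error is $o(n^{-\ell})$.

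By \eqref{eq:tail}, $k_n\E A_b(f)\to\int f\,d\nu$ for $f=\chi,f^+,f^-$. Let $n\to\infty$, then refine the partition of unity, and finally let $m\to\infty$. In this limit $k_n\E\Delta_b\to0$, and \eqref{eq:claim} follows from \eqref{eq:fm}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
Conclusion (1) is in Lemma~\ref{lem:limit}. Put
\[
S_n^\eps(t)=\sum_{j<\lfloor nt\rfloor}\xi_j\I_{|\xi_j|>\eps}-tc_n^\eps,
\]
where $c_n^\eps=0$ if $\alpha<1$ and $c_n^\eps=n\E(\xi_0\I_{\eps<|\xi_0|\le1})$ otherwise. By \eqref{eq:tail}, $c_n^\eps\to c^\eps$.

\textbf{Step 1: large jumps.} A finite configuration of words at distinct times in $(0,1)$, together with a drift, defines an element of $F'$: each word lists the steps of one excursion. This element depends continuously on the data in the metric $\rho$, as one sees by matching steps with a piecewise linear $\lambda$. By Proposition~\ref{prop:PP}, the element defined by $\sum_b\delta_{(\tau_b,w_b)}$ and $c_n^\eps$ converges in distribution to $\underline V^\eps$.

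Only $o(n)$ indices in $[0,n)$ lie outside the blocks, so with probability tending to one none of them has $|\xi_j|>\eps$. On that event the element above is within $O(r_n/n)$ of $S_n^\eps$. Hence $S_n^\eps\to\underline V^\eps$ in distribution.

\textbf{Step 2: small jumps.} We show that, for every $p>\alpha$ and all $0<\eps\le1$,
\begin{equation}\label{eq:rest}
\limsup_{n\to\infty}\E\big[\var_p(S_n-S_n^\eps)^{\min\{p,1\}}\big]\le C\eps^\kappa
\end{equation}
for some $\kappa>0$. Since $\var_p$ decreases with $p$, it is enough to consider $p$ close to $\alpha$, and Jensen's inequality covers larger $p$.

If $\alpha<p\le1$, the expectation is at most $n\E(|\xi_0|^p\I_{|\xi_0|\le\eps})$. By Karamata's theorem this tends to $\alpha\eps^{p-\alpha}/(p-\alpha)$.

Suppose that $1\le\alpha<p<2$. Regular variation gives $n\p(\eps a_n<|X_0|\le\eps a_n+1)\to0$. So Proposition~\ref{prop:small} remains true with the sharp cut-off $\I_{|X|\le\eps a_n}$, and this proves (2). The path $S_n-S_n^\eps$ differs from these centred sums by a sawtooth function with $n$ teeth, each of height at most $n^{-1/\alpha+o(1)}$. Its $p$-variation is at most $n^{1/p-1/\alpha+o(1)}$, which tends to zero. This proves \eqref{eq:rest}.

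\textbf{Step 3: conclusion.} We have $\rho(S_n,S_n^\eps)\le\sup_t|S_n-S_n^\eps|\le\var_p(S_n-S_n^\eps)$. Conclusion (3) follows from Steps 1 and 2, Lemma~\ref{lem:limit} and \cite[Theorem~3.2]{B99}.

For $\eps=1$, the path $S_n^\eps$ has no drift, and the number and sizes of its jumps are tight. So \eqref{eq:rest} gives tightness of $\var_p(S_n)$ for $p>\alpha$. For $p\le\alpha$ we have $\var_p(S_n)^\alpha\ge\sum_{j<n}|\xi_j|^\alpha$. This tends to infinity in probability by Proposition~\ref{prop:PP}, because $\sum_i|x_0^i|^\alpha=\sum_iU_i^{-1}=\infty$ almost surely. \qed

\begin{example}\label{ex:sharp}
The sum of probabilities in Condition S cannot be replaced by the probability of the union. Let $1<\alpha<2$. Let $Z_i,Z_i'$, $i\in\Z$, be independent with tail $u^{-\alpha}$ for $u\ge1$, and let $m_i=\lceil\log Z'_i\rceil$. Put
\[
X_j=Z_j+B_j,\qquad B_j=\sum_{i\,:\,i\le j<i+m_i}Z'_i/m_i.
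\]
Condition M holds because $m_i$ has exponential tails. The expected number of terms of $B_0$ above $u$ is $O(u^{-\alpha}(\log u)^{1-\alpha})$. The sum of the other terms has bounded mean and variance $O(u^{2-\alpha}(\log u)^{1-\alpha})$. Therefore $\p(B_0>u)=o(u^{-\alpha})$.

It follows that Condition T holds, with the same tail measure as for $(Z_j)$. Since $Z_0$ is independent of $(X_k)_{k\ge1}$, we also get $\p(\max_{1\le k\le u^\delta}X_k>u\mid X_0>u)\to0$ for all $\delta<\alpha$. However, $\sum_{j<n}(B_j-Z'_j)$ is tight. So $S_n(1)$ converges to a stable law whose L\'evy measure is twice that of $V(1)$.
\end{example}

\section{Proofs of the dynamical limit theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
We use two properties of the system. The first is \emph{rapid mixing}: the inequality of Condition M holds with $f_i(X_{k_i})$ replaced by $\phi_i\circ T^{k_i}$, for Lipschitz functions $\phi_i$ on $\X$. The second is that, for some $\kappa>0$ and all $\zeta,\zeta'\in\M$,
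\begin{equation}\label{eq:R}
\lim_{m\to\infty}\limsup_{r\to0}\ r^{-D}\sum_{m<k\le r^{-\kappa}}\mu\big(B_r(\zeta)\cap T^{-k}B_r(\zeta')\big)=0.
\end{equation}
Both are verified for (A)--(E) in Appendix~\ref{app}. Theorem~\ref{thm:main} then follows from Theorem~\ref{thm:general} and the next result.

\begin{proposition}\label{prop:dyn}
If $T$ is rapidly mixing and $\Psi$ is tame, then Condition \textup{M} holds. If $\Psi$ is $\alpha$-heavy and $\M$ is regular, then Condition \textup{T} holds, and \eqref{eq:R} implies Condition \textup{S}.
\end{proposition}

\begin{proof}
Replacing $f_i\circ\Psi$ by $f_i\circ\Psi_\eps$ costs at most $3\eps\|f_i\|_{\Lip}$ in $L^1$, and $\|f_i\circ\Psi_\eps\|_{\Lip}\le\eps^{-K}\|f_i\|_{\Lip}$. Take $\eps=(3+k_{s+1}-k_s)^{-q}$ and use rapid mixing with exponent $q(1+\ell K)$. This gives Condition M.

We may replace $g$ by an asymptotically equivalent function that is continuous and strictly decreasing. By \eqref{eq:spike} and regular variation, for small $r$,
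\begin{equation}\label{eq:level}
\{|\Psi|>g(r)\}\subset\bigcup_{\zeta\in\M}B_{Cr}(\zeta).
\end{equation}
Let $\zeta\in\M$ and $v\ne0$. If $\zeta'=T^k\zeta\in\M$, put $v'=dT^k_\zeta v$ and $\psi_k(\zeta,v)=|v'|^{-D/\alpha}\omega_{\zeta'}(v'/|v'|)$. Otherwise put $\psi_k(\zeta,v)=0$. By regularity of $\M$,
\begin{equation}\label{eq:psik}
\Psi(T^k(\zeta+rv))/g(r)\longrightarrow\psi_k(\zeta,v)\qquad\text{as }r\to0.
\end{equation}
The set $\{v:|\psi_0(\zeta,v)|=1\}$ meets each ray at most once, so it is null. Hence, for bounded continuous $f$,
\[
r^{-D}\int_{|\Psi|>g(r)}f\Big(\frac{X_0}{g(r)},\dots,\frac{X_m}{g(r)}\Big)d\mu\longrightarrow\sum_{\zeta\in\M}h_\zeta\int_{|\psi_0(\zeta,v)|>1}f(\psi_0,\dots,\psi_m)\,dv.
\]
With $f=1$, this says that $H(g(r))/r^D$ has a positive finite limit, so $H$ is regularly varying with index $-\alpha$. General $f$ gives the rest of Condition T. Condition S follows from \eqref{eq:R} and \eqref{eq:level}, since $g(r)^\delta\le(Cr)^{-\kappa}$ for small $\delta$ and $r$.
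\end{proof}

\subsection{Inducing and the proof of Theorem~\ref{thm:LSV}}\label{sec:inducing}
Let $z_0=1/2$ and let $z_{k+1}$ be the preimage of $z_k$ under the left branch. Recall that $z_k\sim\frac12(\gamma k)^{-1/\gamma}$. The orbit segments that join two points of $\M$ contain finitely many points in total, and none of them is $0$. Choose $N\ge1$ so that these points and $\M$ lie in $Y=(z_N,1]$, and so that $\Psi$ is $\eta$-H\"older on $Y^c$.

Let $R$ be the first return time to $Y$, let $F=T^R$, and let $\mu_Y$ be the normalised restriction of $\mu$. The map $F$ is a uniformly expanding, mixing Markov map with finitely many images and bounded distortion. So it belongs to class (A), with $\mathcal B=BV$. The function $R$ is unbounded only at $\frac12^+$, the right side of $1/2$, where $R(\frac12+s)\sim\gamma^{-1}(4s)^{-\gamma}$. For large $u$ the set $\{R>u\}$ is thus an interval, and
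\begin{equation}\label{eq:Rtail}
\mu(R>u)\sim\tfrac14h(\tfrac12)(\gamma u)^{-1/\gamma}.
\end{equation}
Until Step 5 we work with $\mu_Y$.

\textbf{Step 1: the induced process.} We claim that Theorem~\ref{thm:general} applies to $\Psi\circ F^j$. We claim that if $\alpha\gamma\ge1$ it also applies to $(\Psi,R)\circ F^j$, with index $1/\gamma$. The pair $(\Psi,R)$ is tame and has the form \eqref{eq:spike}, with $g(r)=r^{-\gamma}$ and maximal set $\M\cup\{\frac12^+\}$.

The only obstacle to Proposition~\ref{prop:dyn} is that $F$ is not $C^1$ at $\frac12^+$. But $\{R>u\}$ is a union of branches with a common image, so bounded distortion gives
\[
\mu_Y(\{R>u\}\cap F^{-j}A)\le C\mu_Y(R>u)\mu_Y(A)\qquad\text{for all }j\ge1\text{ and measurable }A.
\]
Hence, at all times after an orbit reaches $\frac12^+$, the limit \eqref{eq:psik} holds in measure with $\psi_k=0$. That is enough for the proof of Proposition~\ref{prop:dyn}.

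By the choice of $Y$, the functions $\psi_k$ for $\Psi$ are the same under $F$ as under $T$. So $n'=\lfloor\mu(Y)n\rfloor$ iterates of $F$, normalised by $a_n$, have the same tail measure as $n$ iterates of $T$. In particular, conclusion (1) holds for $T$.

\textbf{Step 2: a bound for bounded observables.} For a function $\phi$, write $\phi_Y=\sum_{j<R}\phi\circ T^j$. Any increment of the $T$-sums consists of complete returns and at most two incomplete ones. Hence, for $p\ge1$,
\begin{equation}\label{eq:lift}
\var_p\Big(\sum_{j<k}\phi\circ T^j\Big)_{k\le n}\le\var_p\Big(\sum_{i<k}\phi_Y\circ F^i\Big)_{k\le n}+2\Big(\sum_{i<n}(|\phi|_Y)^p\circ F^i\Big)^{1/p}.
\end{equation}
If $|\phi|_Y$ has tail $O(u^{-\beta})$ with $\beta<p$, then the last term is $O(n^{1/\beta})$ in probability, by truncation at $n^{1/\beta}$.

Suppose that $\phi$ has mean zero, is constant on $Y$ and is H\"older on $Y^c$. Suppose also that $|\phi|_Y\le CR^s$, where $0<s\le1$. We claim that
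\begin{equation}\label{eq:negl}
\var_p\Big(\sum_{j<k}\phi\circ T^j\Big)_{k\le n}=O(n^{1/\beta})\ \text{ in probability}
\end{equation}
whenever $1<\beta<p<2$ and $\beta\gamma s\le1$.

Indeed, $\phi_Y$ has mean zero by Kac's formula. It is tame, because $R$ has polynomial tails and $\phi_Y$ is H\"older on the intervals that make up $\{R=k\}$, with a constant polynomial in $k$. By \eqref{eq:Rtail}, the set $\{|\phi_Y|>u\}$ lies in an interval of length $O(u^{-\beta})$. So \eqref{eq:A} gives \eqref{eq:pairs} with $\bar H(u)=u^{-\beta}$. The claim follows from Proposition~\ref{prop:small} and \eqref{eq:lift}.

\textbf{Step 3: decomposition.} If $\alpha<1$, the sums of $\Psi\I_{Y^c}$ are $O(n)=o(a_n)$ and can be discarded. In this case we put $m=0$ below. Tightness of the $p$-variation follows from Karamata's theorem, as in the proof of \eqref{eq:rest}.

If $\alpha>1$, centring at the mean instead of by $c_n$ adds a convergent linear drift, so we centre at the mean. Put $m=\int_Y\Psi\,d\mu_Y$ and $\Theta=1-\I_Y/\mu(Y)$. Then
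\[
\Psi-\int\Psi\,d\mu=(\Psi-m)\I_Y+\cc\,\Theta+v,
\]
where $v$ has mean zero, is constant on $Y$ and equals $\Psi-\Psi(0)$ on $Y^c$. If $\alpha=1$, the same identity holds with both means truncated at level $a_n$. Then $v$ does not depend on $n$, and $\cc=O(\log n)$.

Let $\alpha_*=\alpha$ in case (a), and let $\alpha_*=1/\gamma$ in cases (b) and (c). We have $|v|_Y\le C\sum_{i\le R}i^{-\eta/\gamma}\le CR^s$ for every $s\in(0,1)$ with $s>1-\eta/\gamma$. In each case we can choose such an $s$ with $\alpha_*\gamma s<1$. Apply \eqref{eq:negl} with $\beta$ slightly above $\alpha_*$. It shows that the sums of $v$ are $o(n^{1/\alpha_*})$ in $p$-variation, for all $p>\alpha_*$. If $\alpha\gamma<1$, the same is true of $\cc\,\Theta$, with $s=1$.

It remains to study $(\Psi-m)\I_Y$ in case (a), and $(\Psi-m)\I_Y+\cc\,\Theta$ in cases (b) and (c). Since $\Theta_Y=R-\int R\,d\mu_Y$, the assertions on $p$-variation follow from Step 1 and \eqref{eq:lift}.

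\textbf{Step 4: the limit.} In case (a), the remaining sums are the induced sums with a different clock. In cases (b) and (c), each return contributes a jump $\Psi-m+O(1)$, followed by $R-1$ steps equal to $\cc$.

To describe this, take an unfolded path with spatial values in $\R^d\times\R$. Replace each jump $(x,y)$ by the jump $(x,0)$ followed by a linear motion through $(0,y)$, with the clock stopped. Then apply the map $(x,y)\mapsto x+y\cc$. Call the resulting operation $\Lambda$. It is Lipschitz for $\rho$. Indeed, if two paths are uniformly close in some parametrisation, we insert the new intervals at the union of their jump times, and on these intervals both paths interpolate between close endpoints.

Consider the centred induced sums of $(\Psi,R)$, with $n'$ terms and divided by $n^\gamma$. By Step 1 they converge, and hence so do their images under $\Lambda$. \emph{The image under $\Lambda$ of their limit is the limit in cases} (b) \emph{and} (c). Apart from an error $O(n^{-\gamma})$ in space, the path we want differs from the transformed induced sums only in its clock and its endpoint. The same two differences occur in case (a).

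By the ergodic theorem, $n^{-1}\sum_{j<i}R\circ F^j-i/n'\to0$ almost surely, uniformly in $i\le2n$. So the clocks are uniformly close, and the endpoints are $o(n)$ returns apart. By stationarity, the oscillation of the induced sums over the $2\eps n$ steps around $n'$ has the same law as their oscillation over the first $2\eps n$ steps. After normalisation this is small in probability for small $\eps$, because the limit is continuous at time $0$. This proves convergence in all three cases.

In case (b), the first component of the tail measure vanishes and each cluster is a single entry $(0,y)$. By \eqref{eq:Rtail}, the limit is $\underline W$. In case (c), suppose that no orbit from $\M$ meets $1/2$. Then the tail measure is the sum of the one just described and the tail measure of $\Psi$, which gives the independent sum. Otherwise, the clusters that reach $\frac12^+$ end with a continuous segment.

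\textbf{Step 5: change of measure.} We use \cite[Theorem~1]{Z07}. Let $T$ be ergodic and let $Z_n$ take values in a separable metric space, with $\rho(Z_n\circ T,Z_n)\to0$ in measure. That theorem says that convergence in law of $Z_n$ under one absolutely continuous probability implies convergence under all of them. It applies here, because composing with $T$ shifts the clock by $1/n$ and changes only the first and last terms of the sums. So we may replace $\mu_Y$ by $\mu$.

The assertions on $p$-variation also transfer. The first entrance time to $Y$ is finite almost everywhere, and the entrance map sends $\mu$ to a measure that is absolutely continuous with respect to $\mu_Y$. \qed

\appendix
\section{Mixing and short returns for the dynamical examples}\label{app}

We verify rapid mixing and \eqref{eq:R}. The latter follows if, for some $\kappa'>0$, all small $r$ and all $k\ge1$,
\begin{equation}\label{eq:ball}
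\mu\big(B_r(\zeta)\cap T^{-k}B_r(\zeta')\big)\le Cr^D(\vartheta^k+r^{\kappa'}).
\end{equation}

\subsection{Uniformly expanding maps}
The integral of $\prod_i\phi_i\circ T^{k_i}$ equals
\[
\int\phi_\ell\,P^{k_\ell-k_{\ell-1}}\big(\phi_{\ell-1}\cdots P^{k_2-k_1}(\phi_1h)\big)\,d\Leb.
\]
Replace $P^{k_{s+1}-k_s}$ by the projection $\phi\mapsto h\int\phi$. This produces the product of the two integrals, with an exponentially small error, and gives rapid mixing. For any balls $B$ and $B'$ we have
\begin{equation}\label{eq:A}
\mu(B\cap T^{-k}B')=\int_{B'}P^k(h\I_B)\,d\Leb\le C\Leb(B')\big(\mu(B)+\vartheta^k\big),
\end{equation}
which gives \eqref{eq:ball}.

\subsection{Consequences of exponential mixing}\label{app:mem}
Suppose that $T$ is Lipschitz and satisfies \eqref{eq:mem}. Rapid mixing follows by a standard grouping argument. Let $t=k_{s+1}-k_s$ and let $\eps>0$ be small. There are $\ell-1$ gaps $k_{i+1}-k_i$, so for some $1\le j\le\ell$ none of them lies in $(\eps^{j+1}t,\eps^jt]$. Merge the factors across all gaps of length at most $\eps^{j+1}t$. This multiplies the product of the norms by at most $Ce^{C\eps^{j+1}t}$, and the remaining gaps exceed $\eps^jt$. Now apply \eqref{eq:mem} to the whole product and to its two halves. For small $\eps$, all the errors are exponentially small in $t$.

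Next suppose that $\M$ is regular. Bound the indicators of the two balls by Lipschitz functions supported in the doubled balls. For a suitable $K$ we get
\begin{equation}\label{eq:long}
\mu\big(B_r(\zeta)\cap T^{-k}B_r(\zeta')\big)\le Cr^{2D}+Cr^{-2}\vartheta^k\le Cr^{2D}\qquad\text{for }k\ge K|\log r|.
\end{equation}
Together with slow recurrence for $A=2$, this proves \eqref{eq:R} in case (E).

\subsection{Quadratic maps}
We use two known facts. First, the intervals of monotonicity of $T^k$ have length at most $C\vartheta^k$ \cite{NS}. Second, $T$ has a full branch induced map on an interval, with bounded distortion and an aperiodic return time with exponential tails \cite{BLS}.

By \cite[Theorems~2 and~3]{Y99}, the second fact has two consequences. Correlations of Lipschitz functions against bounded functions decay exponentially, which gives \eqref{eq:mem} by induction. Also,
\[
\|P^m\varphi-h\|_{L^1}\le C\vartheta^m
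\]
for a fixed Lipschitz probability density $\varphi$ supported in the inducing interval. The density $h$ is bounded below on that interval. It is then bounded below on $\X$, since some iterate maps the interval onto $\X$.

Let $\zeta$ satisfy \eqref{eq:slow}. Put $d_k=\min_{1\le j\le k+2}|T^j0-\zeta|$ and $J_k=(\zeta-d_k,\zeta+d_k)$. For any fixed $K$ and small $r$, we have $d_k\ge r^{1/8}$ whenever $k\le K|\log r|$. The preimages under $T^k$ of points of $J_k$ lie on inverse branches $\phi\colon J_k\to\X$. These have disjoint images, and they extend univalently to the complex disc with diameter $J_k$. By Koebe's theorem, for $|y-\zeta|\le d_k/2$,
\begin{equation}\label{eq:koebe}
|\phi'(y)|\le C|\phi(J_k)|/d_k,\qquad|\phi'(y)/\phi'(\zeta)-1|\le C|y-\zeta|/d_k.
\end{equation}

Since $P^m\varphi=\sum_\phi|\phi'|\,\varphi\circ\phi$, it follows that $|P^m\varphi(y)-P^m\varphi(\zeta)|\le C|y-\zeta|/d_m^2$. Take $m=\lfloor K|\log r|\rfloor$ with $K$ large, and put $h_r=P^m\varphi(\zeta)$. Then $\int_{B_r(\zeta)}|h-h_r|\le Cr^{3/2}$. This implies $|h_r-h_{r'}|\le Cr^{1/2}$ for $r/2\le r'\le r$. So $h_r$ has a limit $h_\zeta>0$, and
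\begin{equation}\label{eq:leb}
\int_{B_r(\zeta)}|h-h_\zeta|\,d\Leb\le Cr^{3/2}.
\end{equation}
As $\M$ contains no point $T^j0$ with $j\ge1$, it is regular.

Now let $\zeta'\in\M$, $y\in B_r(\zeta)$ and $k\le K|\log r|$. The intervals $\phi(J_k)$ that meet $B_r(\zeta')$ have total length at most $2r+C\vartheta^k$. By \eqref{eq:koebe}, $P^k\I_{B_r(\zeta')}(y)\le C(r+\vartheta^k)/d_k$. Using \eqref{eq:leb} at $\zeta'$, and then \eqref{eq:slow}, we obtain
\[
\mu\big(B_r(\zeta')\cap T^{-k}B_r(\zeta)\big)\le Cr^{3/2}+Cr(r+\vartheta^k)/d_k\le Cr(r^{1/2}+\vartheta^{k/2}).
\]
Larger $k$ are covered by \eqref{eq:long}. This proves \eqref{eq:ball}.

\subsection{Partially hyperbolic diffeomorphisms}
Rapid mixing was shown in Section~\ref{app:mem}. Let $u=\dim E^u$ and let $m^u$ denote volume on unstable leaves. The map $T^{-k}$ contracts these leaves by a factor $C\vartheta^k$, with bounded distortion on sets of bounded leaf diameter. In a foliation box around $\zeta$, the conditional measures of $\mu$ on plaques are uniformly equivalent to $m^u$.

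Fix a small $s_0$, and let $r\le s_0$ and $s=\min\{s_0,\vartheta^{-k}r\}$. For a plaque $W$, put $E=W\cap B_r(\zeta)$. Cover $T^kE$ by leaf balls $D_i$ of radius $s$, centred in $T^kE$ and with bounded overlap. The ball $B_r(\zeta')$ occupies a fraction at most $C(r/s)^u$ of each $D_i$. By bounded distortion, the same is true of $T^{-k}B_r(\zeta')$ in $T^{-k}D_i$. The sets $T^{-k}D_i$ have bounded overlap and lie in $W\cap B_{Cr}(\zeta)$. Hence
\[
m^u\big(E\cap T^{-k}B_r(\zeta')\big)\le C(\vartheta^k+r)\,m^u\big(W\cap B_{Cr}(\zeta)\big).
\]
Integrating over the plaques gives \eqref{eq:ball}.

\subsection{Sinai billiards}
These maps are modelled by Young towers with exponential tails \cite{Y98}. For mixing towers with tails $O(n^{-q-1})$, the functional correlation bound of \cite{F22} gives the inequality of rapid mixing with exponent $q$. So it holds here for every $q$.

Take a parallelogram of diameter $O(r)$ containing $B_r(\zeta)$, and foliate it by parallel unstable segments. The normalised restriction of $\mu$ to it is a standard family whose mean inverse length is at most $C/r$. By the growth lemma \cite[Section~7.4]{CM}, its $k$-th image is a standard family with mean inverse length at most $C(\vartheta^k/r+1)$. Unstable curves are monotone graphs, so each meets $B_r(\zeta')$ in length at most $Cr$. The image family therefore gives $B_r(\zeta')$ measure at most $C(\vartheta^k+r)$, which is \eqref{eq:ball}.

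\end{document}
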